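# Stein-type entropy inequalities: dimension-free distance bounds for arbitrary multivariate targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the real line, two laws are close as soon as their Stein kernels are close. We prove that this remains true in $\mathbb R^d$, with absolute constants, for every centred target with a positive and locally Hölder density. The target may be multimodal or heavy-tailed. The other law needs only a positive semidefinite Stein kernel, and may be singular. We obtain bounds in relative entropy, in total variation and in a transport cost. They hold for a family of Stein operators which also contains the Langevin operator of every smooth log-concave law and the Wright–Fisher operator. The entropy bound admits cases of equality, and it linearizes to Klaassen's variance bound. The proofs replace the Stein equation by a Monge–Ampère equation and use no Stein factors. Applications include the stability of invariant laws under rough perturbations of the diffusion matrix, stationary propagation of chaos at rate $(r/n)^2$ for measurable interactions in the diffusion coefficient, and Dirichlet approximation in total variation.

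## 1. Introduction

In dimension one, Stein's method is available for essentially every target. Ernst, Reinert and Swan [10] trace this to the explicit inverse of the Stein operator, which is given by a positive kernel. From that inverse they derive Klaassen's variance bounds [19] and bounds on the solutions of Stein equations. Bounds of the latter kind turn closeness of Stein operators into closeness of laws. For instance, suppose that a centred target $\mu$ has Stein kernel $\tau$, and that $X\sim\nu$ lives on the same interval and has Stein kernel $a$. Then (see [5, 27])

$$
d_{\rm TV}(\nu,\mu)\le 2\,\mathbb E\Big|\frac{a}{\tau(X)}-1\Big| .\tag{1.1}
$$

In $\mathbb R^d$ there is no such explicit inverse. The Stein equation becomes a second order PDE, and bounded data do not give solutions with bounded second derivatives. The known estimates require smooth test functions and strong assumptions on the target. We show that a bound like (1.1) nevertheless holds for arbitrary targets in every dimension.

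We write $\langle A,B\rangle=\operatorname{tr}(AB)$ for symmetric matrices, $\|\cdot\|$ for the Hilbert–Schmidt norm, $H(\nu|\mu)$ for relative entropy, and $d_{\rm TV}(\nu,\mu)=\sup_E|\nu(E)-\mu(E)|$. A *Stein kernel* of $X$ is a random symmetric matrix $a$, integrable on each event $\{|X|\le r\}$, such that $\mathbb E\langle a,\nabla^2u(X)\rangle=\mathbb E[X\cdot\nabla u(X)]$ for all $u\in C_c^\infty(\mathbb R^d)$.

**Theorem 1.1.** *Let $\mu$ be a centred law on $\mathbb R^d$ with a positive, locally Hölder density. Let $\tau=(\nabla^2F)^{-1}$ be its moment map Stein kernel (Proposition 2.2). Let $X\sim\nu$ be any random vector with a positive semidefinite Stein kernel $a$, and set $M=\tau(X)^{-1/2}\,a\,\tau(X)^{-1/2}$. Then*

$$
H(\nu|\mu)\le \mathbb E[\operatorname{tr}M-d-\log\det M],\tag{1.2}
$$

$$
d_{\rm TV}(\nu,\mu)\le \sqrt{8\log 2}\,\big(\mathbb E\|M-I\|^2\big)^{1/2}.\tag{1.3}
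$$

*Moreover, $X$ can be coupled with $Y\sim\mu$ so that*

$$
\mathbb E\big[(X-Y)\cdot(\nabla F(X)-\nabla F(Y))\big]\le \mathbb E\|M^{1/2}-I\|^2 .\tag{1.4}
$$

The Gaussian target, for which other tools exist, gives the simplest illustration of the method.

### 1.1 The Gaussian case

The computation in this subsection is informal, and the proofs do not rely on it. Let $\gamma$ be the standard Gaussian density. Let $X$ have density $q$ and a positive definite Stein kernel $a$. Let $\nabla\Psi$ be the Brenier map from $q$ to $\gamma$, and put $B=\nabla^2\Psi$. The Monge–Ampère equation $q=\gamma(\nabla\Psi)\det B$ and the convexity of $|y|^2/2$ give

$$
\log\frac q\gamma=\frac{|x|^2-|\nabla\Psi|^2}{2}+\log\det B\le x\cdot(x-\nabla\Psi)+\log\det B .
$$

Take expectations, and apply the Stein identity to $u=|x|^2/2-\Psi$. This yields

$$
H(\nu|\gamma)\le\mathbb E\big[\langle a,I-B\rangle+\log\det B\big]\le\mathbb E[\operatorname{tr}a-d-\log\det a],
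$$

where the last step maximizes pointwise over $B$. No estimate on $B$ is needed, so no Stein factor appears.

Two further ideas lead to Theorem 1.1.

First, the only property of the Gaussian used above is log-concavity. Every target can be made log-concave by a change of variables $y=\nabla F(x)$. The moment map is the choice for which the drift of the resulting Stein operator is $x$.

Second, the bound is infinite when $a$ is singular. This is unavoidable, since $\nu$ may then be singular. To reach total variation we use a second change of variables, along the midpoint of $\nabla\Psi$ and $\nabla F$. Averaging the two Jacobians replaces $\log\det B$ by a function of $B$ which is bounded above, and this removes the singularity.

### 1.2 Some references

Multivariate Stein operators for general densities are developed in [25]. Stein factors for smooth test functions are obtained in [22] under strong log-concavity, and in [12, 17] under dissipativity and smoothness conditions on the underlying diffusion.

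For the Gaussian target, entropy is bounded through Stein kernels in [26], and Ledoux, Nourdin and Peccati [21] bound the Wasserstein distance $W_2$ by the Stein discrepancy. The entropy bound of [21] extends to targets satisfying conditions on the iterated gradients $\Gamma_2$ and $\Gamma_3$. It also involves the Fisher information of $\nu$.

Stein kernels are constructed in [9] under a Poincaré inequality. Fathi [13] constructs them from the moment maps of Cordero-Erausquin and Klartag [8], and proves the associated weighted Poincaré inequality.

The work closest to Theorem 1.1 is that of Fathi and Mikulincer [14]. They extend the Wasserstein bound of [21] in part to log-concave targets. Their estimates require control of $d\nu/d\mu$, depend on the dimension, and are not linear in the discrepancy. Total variation estimates for invariant laws of diffusions, such as those of [4], require regularity of the diffusion matrices. We know of no earlier analogue of (1.2) or (1.3) for general multivariate targets.

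Our argument borrows from several sources:

- The computation of Section 1.1 follows the pattern of Cordero-Erausquin's transport proof of the logarithmic Sobolev inequality [7].
- Serre [30] tested divergence identities for positive tensors against Brenier maps.
- The interpolation we use is McCann's [24], in the form of the generalized geodesics of [1].
- Our operators are the generators of mirror Langevin diffusions [31].

### 1.3 Outline of the paper and main results

Section 2 introduces a multivariate counterpart of the standardized Stein operators of [10], and shows that every target as in Theorem 1.1 has one with drift $x$. Section 3 contains the basic inequality, Theorem 3.1. Section 4 deduces the three distance bounds (Theorem 4.1), which include Theorem 1.1 and also allow an error in the drift. It then discusses sharpness and recovers Klaassen's bound. Section 5 gives the applications.

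The results have three limitations. Positive semidefiniteness of $a$ is used in an essential way; it is automatic for laws of functions of stationary diffusions. The kernel $\tau$ of Theorem 1.1 is explicit only in special cases. Unlike [10], we do not treat discrete targets.

## 2. Standardized Stein operators

**Assumption A.** The sets $\Omega,D\subset\mathbb R^d$ are open and convex. The function $\varphi\in C^1(D)$ is convex, with $\int_De^{-\varphi}=1$. The function $F\in C^2(\Omega)$ has positive definite Hessian, and $\nabla F$ maps $\Omega$ onto $D$. The target $\mu$ has density

$$
p=e^{-\varphi(\nabla F)}\det\nabla^2F\quad\text{on }\Omega .\tag{2.1}
$$

In other words, $\nabla F$ pushes $\mu$ forward to the log-concave law $e^{-\varphi}$. We set $\varphi=+\infty$ outside $D$ and write $\varphi^*$ for the Legendre transform.

**Definition 2.1** (Standardization). We call $(F,\varphi)$ a *standardization* of $\mu$. Its Stein operator is

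$$
\mathcal Au=\langle\tau,\nabla^2u\rangle-\eta\cdot\nabla u,\qquad \tau=(\nabla^2F)^{-1},\qquad\eta=\nabla\varphi(\nabla F).
$$

If $F$ is replaced by $F+\varepsilon u$ in (2.1), then $\log p$ changes by $\varepsilon\mathcal Au+o(\varepsilon)$. Thus the Stein equation is the linearization of (2.1).

**Lemma 2.1** (Integration by parts). *For $u\in C^2_c(\Omega)$ and $f\in C^1(\Omega)$,*

$$
\int f\,\mathcal Au\,d\mu=-\int\nabla f\cdot\tau\nabla u\,d\mu .
$$

*Proof.* The vector field $v=(f\nabla u)\circ(\nabla F)^{-1}$ is $C^1$ with compact support in $D$. Hence $\int_D(\operatorname{div}v-\nabla\varphi\cdot v)e^{-\varphi}=0$. Substitute $y=\nabla F(x)$. ∎

**Example 2.1** (Univariate targets). Let $p$ be positive and continuous on an open interval. Let $\eta\not\equiv0$ be continuous, nondecreasing and centred under $p$. Put $\tau(x)=-p(x)^{-1}\int_{-\infty}^x\eta p$, which is $-\mathcal L_p\eta$ in the notation of [10]. Then $F''=1/\tau$ and $\varphi(F')=-\log(\tau p)$ define a standardization. Its operator is, up to sign, the $\eta$-standardized operator of [10] applied to $u'$.

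**Example 2.2** (Log-concave targets). Let $p=e^{-V}$ with $V\in C^1(\mathbb R^d)$ convex. The choice $F=|x|^2/2$, $\varphi=V$ gives the Langevin operator, with $\tau=I$ and $\eta=\nabla V$.

**Example 2.3** (Dirichlet targets). Let $\Omega$ be the open simplex, put $x_0=1-\sum_{i=1}^dx_i$, and let $\alpha=\sum_{i=0}^d\alpha_i$ with all $\alpha_i>0$. Take

$$
F(x)=\sum_{i=0}^dx_i\log x_i,\qquad\varphi(y)=\alpha\log\Big(1+\sum_{i=1}^de^{y_i}\Big)-\sum_{i=1}^d\alpha_iy_i+\text{const}.
$$

Then $p\propto\prod_{i=0}^dx_i^{\alpha_i-1}$, $\tau=\operatorname{diag}(x)-xx^{\mathsf T}$ and $\eta_i=\alpha x_i-\alpha_i$. This is the Wright–Fisher operator.

A product of targets is standardized by adding the functions $F$ and adding the functions $\varphi$. The next statement combines known results. The kernel it produces is the one introduced in [13].

**Proposition 2.2** (Arbitrary targets). *Every centred law $\mu$ on $\mathbb R^d$ with a positive, locally Hölder density has a standardization with $\Omega=\mathbb R^d$ and $\eta(x)=x$. In particular, $\tau$ is a Stein kernel of $\mu$.*

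*Proof.* By [8, Theorem 2], there is a lower semicontinuous convex $\varphi$ with $\int e^{-\varphi}=1$ whose gradient pushes $e^{-\varphi}$ to $\mu$. Let $D$ be the interior of its domain, and let $F=\varphi^*$. The domain of $F$ is convex and has full $\mu$-measure, so $F$ is finite everywhere.

For almost every $y\in D$, we have $y\in\partial F(x)$ if and only if $x=\nabla\varphi(y)$. Hence $\int_{\partial F(E)}e^{-\varphi}=\mu(E)$ for Borel sets $E$. When $y\in\partial F(x)$ we have $\varphi(y)=x\cdot y-F(x)$, and this stays bounded when $x$ stays in a compact set. So the Monge–Ampère measure $E\mapsto|\partial F(E)|$ has a density which is locally bounded above and below.

We now use Caffarelli's regularity theory [6], as presented in [15, Chapter 4]. By the localization theorem, the set where $F$ agrees with a supporting affine function is either a point or has no extreme point. In the second case it contains a line. The range of $\partial F$ would then lie in a hyperplane, which is impossible. Thus $F$ is strictly convex, and therefore locally $C^{1,s}$ for some $s>0$. It solves

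$$
\det\nabla^2F=p\,e^{x\cdot\nabla F-F},
$$

whose right-hand side is positive and locally Hölder. It follows that $F\in C^2$, with positive definite Hessian.

By [29, Theorem 26.5], $\nabla F$ is a bijection onto $D$ with inverse $\nabla\varphi$. Hence $\eta(x)=x$, and the last assertion follows from Lemma 2.1. ∎

For a bounded convex $\Omega$ and a centred density that is smooth and positive on $\overline\Omega$, a standardization with $\eta(x)=x$ is provided by [2].

We now describe the law to be compared with $\mu$.

**Definition 2.2** (Stein pair). A *Stein pair* for $X\sim\nu$ consists of a random positive semidefinite matrix $a$ and a random vector $b$, both integrable on each event $\{|X|\le r\}$, such that

$$
\mathbb E\langle a,\nabla^2u(X)\rangle=\mathbb E[b\cdot\nabla u(X)]\qquad\text{for all }u\in C_c^\infty(\mathbb R^d).\tag{2.2}
$$

By mollification, (2.2) extends to $u\in C_c^2$. It is preserved when $a$ and $b$ are conditioned on $X$. A positive semidefinite Stein kernel is the case $b=X$. If $X=f(Z)$, where $Z$ is a stationary diffusion with generator $\mathcal L$ and carré du champ $\Gamma$, then Itô's formula gives (2.2) with $a_{ij}=\Gamma(f_i,f_j)(Z)$ and $b=-\mathcal Lf(Z)$, subject to the stated integrability.

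When $\Omega$ has a boundary, we also need $F$ to be an admissible test function.

**Assumption B.** One of the following holds.

- **(B1)** $\Omega=\mathbb R^d$.
- **(B2)** $X\in\Omega$ almost surely; $a$, $b$, $b\cdot\nabla F(X)$ and $\langle a,\nabla^2F(X)\rangle$ are integrable; and (2.2) holds for $u=F$.

We compare $(a,b)$ with $(\tau(X),\eta(X))$ through

$$
M=\tau(X)^{-1/2}a\,\tau(X)^{-1/2},\qquad R=\varphi^*(b)+\varphi(\nabla F(X))-b\cdot\nabla F(X).\tag{2.3}
$$

Fenchel's inequality gives $R\ge0$, with $R=0$ when $b=\eta(X)$. If $\varphi$ is $\kappa$-strongly convex, then $R\le|b-\eta(X)|^2/(2\kappa)$.

## 3. A two-parameter comparison inequality

Let $q$ be the density of the absolutely continuous part of $\nu$. For $t\in(0,1)$ define the affinity

$$
\rho_t(\nu,\mu)=\int q^{1-t}p^t .
$$

For $\lambda\in[0,1]$, $\beta>0$ and $m\ge0$, put

$$
g(\beta)=-\frac1t\log\Big(\lambda\beta^{-t}+(1-\lambda)\Big(1-t+\frac t\beta\Big)\Big),\qquad
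k_{t,\lambda}(m)=\sup_{\beta>0}\{m(1-\beta)+g(\beta)\}.\tag{3.1}
$$

The function $k_{t,\lambda}$ is convex, being a supremum of affine functions. It takes values in $[0,\infty]$ because $g(1)=0$. We apply it to matrices by the spectral calculus.

**Theorem 3.1** (Comparison inequality). *Let $(a,b)$ be a Stein pair for $X\sim\nu$, and let Assumptions A and B hold. Set $\Delta=\mathbb E[R+\operatorname{tr}k_{t,\lambda}(M)]$. Then*

$$
\lambda\,\rho_t(\nu,\mu)+1-\lambda\ge e^{-t\Delta}.\tag{3.2}
$$

We use three standard facts [23, 24]. Hessians of convex functions are taken in the almost everywhere sense of Alexandrov.

**(T1)** Let $f_0,f_1$ be probability densities, with $f_1$ supported in a compact convex set $K$. There is a convex $\Psi:\mathbb R^d\to\mathbb R$, with all subgradients in $K$, whose gradient pushes $f_0$ to $f_1$. It satisfies $f_0=f_1(\nabla\Psi)\det\nabla^2\Psi$ almost everywhere on $\{f_0>0\}$.

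**(T2)** If $\Psi$ is convex on $\Omega$ and $f\ge0$ is Borel, then $\int_\Omega f(\nabla\Psi)\det\nabla^2\Psi\le\int f$.

**(T3)** The distributional Hessian of a convex function is a positive semidefinite measure. Its absolutely continuous part is the Alexandrov Hessian.

The following lemma allows us to test the Stein identity against a difference of convex functions.

**Lemma 3.2** (Localization). *Let $K\subset D$ be compact and let $\delta>0$. There is a compact set $G\subset\Omega$ with the following property. For every smooth convex $\psi:\mathbb R^d\to\mathbb R$ with gradient in $K$, there is a function $0\le\chi\le\mathbf 1_G$ such that $\mathbb E\chi(X)\ge1-\delta$ and, with $u=F-\psi$,*

$$
\mathbb E\big[\chi(X)\{b\cdot\nabla u(X)-\langle a,\nabla^2u(X)\rangle\}\big]\le\delta .\tag{3.3}
$$

*Proof.* We may assume $\psi(0)=0$. Put $L=\max_{y\in K}|y|$ and $h(x)=\max_{y\in K}x\cdot y$. Then $-L|x|\le\psi(x)\le h(x)$.

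*Case (B1).* The convex function $F^*$ is finite on $D$, so it is bounded on a closed $r$-neighbourhood of $K$ for some $r>0$. Hence $F(x)\ge h(x)+r|x|-C$.

Choose $c$ such that $\mathbb P(F(X)+L|X|\le c)\ge1-\delta$, and let $G=\{F-h\le c+1\}$. This set is compact. Let $\zeta$ be smooth and concave, with $\zeta'=1$ on $(-\infty,c]$ and $\zeta=0$ on $[c+1,\infty)$. Since

$$
F-h\le u\le F+L|x|,
$$

the function $\zeta(u)$ belongs to $C_c^2$, and $\chi=\zeta'(u)$ satisfies $0\le\chi\le\mathbf 1_G$ and $\mathbb E\chi(X)\ge1-\delta$. By (2.2) applied to $\zeta(u)$, the left-hand side of (3.3) equals

$$
\mathbb E\big[\zeta''(u(X))\,\nabla u(X)\cdot a\nabla u(X)\big]\le0 .
$$

*Case (B2).* Apply (2.2) to $\psi(x)\zeta(x/r)$, where now $0\le\zeta\le1$ is a smooth compactly supported cutoff equal to $1$ near the origin. Since $\psi$ is Lipschitz and $a,b$ are integrable, the terms containing derivatives of $\zeta$ vanish as $r\to\infty$. Fatou's lemma then gives

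$$
\mathbb E\langle a,\nabla^2\psi(X)\rangle\le\mathbb E[b\cdot\nabla\psi(X)] .
$$

As $\langle a,\nabla^2\psi\rangle\ge0$, it follows that for every compact $G\subset\Omega$,

$$
\mathbb E\big[\mathbf 1_G(X)\{\langle a,\nabla^2\psi(X)\rangle-b\cdot\nabla\psi(X)\}\big]\le L\,\mathbb E[|b|\mathbf 1_{G^c}(X)].
$$

The right-hand side does not depend on $\psi$, and it tends to $0$ as $G\uparrow\Omega$. By (B2), so does $\mathbb E[\mathbf 1_G(X)\{b\cdot\nabla F(X)-\langle a,\nabla^2F(X)\rangle\}]$. Take $\chi=\mathbf 1_G$ with $G$ large. ∎

*Proof of Theorem 3.1.* We may assume $\Delta<\infty$. Fix $\delta\in(0,1/2)$ and a compact convex $K\subset D$ with $z:=\int_Ke^{-\varphi}\ge1-\delta$. Let $G$ be given by Lemma 3.2.

*Step 1: the test function.* Let $\xi$ be independent of $(X,a,b)$, with a smooth density supported in the unit ball. For $\varepsilon>0$, let $q_\varepsilon$ be the density of $X'=X+\varepsilon\xi$. Apply (T1) with $f_0=q_\varepsilon$ and $f_1=z^{-1}e^{-\varphi}\mathbf 1_K$, and set

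$$
Y=\nabla\Psi(X'),\qquad N=\nabla^2\Psi(X').
$$

Almost surely, $Y\in K$, the matrix $N$ is positive definite, and

$$
z\,q_\varepsilon(X')=e^{-\varphi(Y)}\det N.\tag{3.4}
$$

The function $\psi(x)=\mathbb E\Psi(x+\varepsilon\xi)$ is smooth and convex, and $\nabla\psi(x)=\mathbb E\nabla\Psi(x+\varepsilon\xi)\in K$. By (T3), $\nabla^2\psi(x)\succeq\mathbb E\nabla^2\Psi(x+\varepsilon\xi)$. Let $\chi$ stand for $\chi(X)$, where $\chi$ is the function that Lemma 3.2 attaches to $\psi$. Since $a\succeq0$, (3.3) implies

$$
\mathbb E\big[\chi\{b\cdot(\nabla F(X)-Y)-\langle a,\nabla^2F(X)-N\rangle\}\big]\le\delta .\tag{3.5}
$$

Each term here is integrable, because $G$ is compact.

*Step 2: use of the Stein pair.* Let $B=\tau(X)^{1/2}N\tau(X)^{1/2}$, with eigenvalues $\beta_i>0$ and orthonormal eigenvectors $e_i$. Put $m_i=e_i\cdot Me_i\ge0$. Then

$$
\langle a,\nabla^2F(X)-N\rangle=\langle M,I-B\rangle=\sum_im_i(1-\beta_i).
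$$

By (3.1) and Jensen's inequality for the spectral measures of $M$,

$$
\sum_i\{m_i(1-\beta_i)+g(\beta_i)\}\le\sum_ik_{t,\lambda}(m_i)\le\operatorname{tr}k_{t,\lambda}(M).
$$

Define $W=R+b\cdot(\nabla F(X)-Y)$. Since $R$ and $k_{t,\lambda}$ are nonnegative, (3.5) gives

$$
\mathbb E\Big[\chi\Big\{W+\sum_ig(\beta_i)\Big\}\Big]\le\Delta+\delta .\tag{3.6}
$$

Fenchel's inequality $\varphi^*(b)\ge b\cdot Y-\varphi(Y)$ also gives

$$
W\ge\varphi(\nabla F(X))-\varphi(Y).\tag{3.7}
$$

*Step 3: two changes of variables.* Let $Y_t=(1-t)Y+t\nabla F(X)$, and define

$$
P=e^{t\varphi(Y)-t\varphi(\nabla F(X))}\prod_i\beta_i^{-t},\qquad
Q=e^{\varphi(Y)-\varphi(Y_t)}\prod_i\Big(1-t+\frac t{\beta_i}\Big).
$$

By (2.1) and (3.4),

$$
P=\Big(\frac{p(X)}{z\,q_\varepsilon(X')}\Big)^t,\qquad
Q=\frac{e^{-\varphi(Y_t)}\det\big((1-t)N+t\nabla^2F(X)\big)}{z\,q_\varepsilon(X')}.
$$

We now replace $X$ by $X'$ in the numerators. The functions $\log p$, $\nabla F$ and $\nabla^2F$ are uniformly continuous near $G$, where $\nabla^2F$ is uniformly positive definite. The function $\varphi$ is uniformly continuous near the compact set $(1-t)K+t\nabla F(G)\subset D$. Hence, for all small $\varepsilon$, on the event $\{X\in G\}$ we have $X'\in\Omega$, and the replacement costs a factor at most $1+\delta$. For the determinant, use that $\nabla^2F(X)\preceq(1+o(1))\nabla^2F(X')$ uniformly, and that $N\succeq0$.

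Put $\Psi_t=(1-t)\Psi+tF$, which is convex on $\Omega$. Integrating against the law of $X'$ gives

$$
\mathbb E[\chi P]\le\frac{1+\delta}{1-\delta}\int q_\varepsilon^{1-t}p^t,\tag{3.8}
$$

$$
\mathbb E[\chi Q]\le\frac{1+\delta}{1-\delta}\int_\Omega e^{-\varphi(\nabla\Psi_t)}\det\nabla^2\Psi_t\le\frac{1+\delta}{1-\delta}.\tag{3.9}
$$

The last inequality is (T2).

*Step 4: conclusion.* By convexity of $\varphi$ and (3.7),

$$
\varphi(Y_t)-\varphi(Y)\le t\{\varphi(\nabla F(X))-\varphi(Y)\}\le tW.
$$

Therefore $P\ge e^{-tW}\prod_iu_i$ and $Q\ge e^{-tW}\prod_iv_i$, where $u_i=\beta_i^{-t}$ and $v_i=1-t+t/\beta_i$. The arithmetic-geometric mean inequality gives $0<u_i\le v_i$. For such numbers,

$$
\lambda\prod_iu_i+(1-\lambda)\prod_iv_i\ge\prod_i\big(\lambda u_i+(1-\lambda)v_i\big).
$$

Indeed, for two factors the difference is $\lambda(1-\lambda)(v_1-u_1)(v_2-u_2)\ge0$, and the general case follows by induction. Hence

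$$
\lambda P+(1-\lambda)Q\ge\exp\Big(-t\Big\{W+\sum_ig(\beta_i)\Big\}\Big).
$$

Apply Jensen's inequality under the probability measure $\chi\,d\mathbb P/\mathbb E\chi$. With (3.6), (3.8) and (3.9), we obtain

$$
\frac{1+\delta}{1-\delta}\Big(\lambda\int q_\varepsilon^{1-t}p^t+1-\lambda\Big)\ge(1-\delta)\exp\Big(-t\,\frac{\Delta+\delta}{1-\delta}\Big).
$$

As $\varepsilon\to0$, $q_\varepsilon\to q$ almost everywhere, by differentiation of measures. The functions $(q_\varepsilon/p)^{1-t}$ are bounded in $L^{1/(1-t)}(\mu)$, hence uniformly integrable. So $\int q_\varepsilon^{1-t}p^t\to\rho_t(\nu,\mu)$. Letting $\delta\to0$ proves (3.2). ∎

## 4. Entropy, total variation and transport bounds

**Theorem 4.1** (Distance bounds). *Let $(a,b)$ be a Stein pair for $X\sim\nu$, and let Assumptions A and B hold. Let $m_1,\dots,m_d$ be the eigenvalues of $M$.*

*(i) The relative entropy satisfies*

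$$
H(\nu|\mu)\le\mathbb E[\operatorname{tr}M-d-\log\det M]+\mathbb ER .
$$

*(ii) The Hellinger and total variation distances satisfy*

$$
\tfrac12d_{\rm TV}(\nu,\mu)^2\le1-\rho_{1/2}(\nu,\mu)\le4\log2\;\mathbb E\sum_i\min\{|m_i-1|,|m_i-1|^2\}+\mathbb ER .
$$

*(iii) If $b=\eta(X)$, then $X$ can be coupled with $Y\sim\mu$ so that*

$$
\mathbb E\big[(\eta(X)-\eta(Y))\cdot(\nabla F(X)-\nabla F(Y))\big]\le\mathbb E\|M^{1/2}-I\|^2 .
$$

Theorem 1.1 follows by taking the standardization of Proposition 2.2 and $b=X$, for which $R=0$.

**Remark 4.1.** Suppose that $\tau\preceq LI$ in Theorem 1.1. Then $\nabla^2F\succeq L^{-1}I$, and (1.4) yields

$$
W_2(\nu,\mu)^2\le L\,\mathbb E\|M^{1/2}-I\|^2\le L\,\mathbb E\|M-I\|^2 .
$$

Bounded kernels $\tau$ are obtained in [13] for strongly log-concave targets. For positive semidefinite kernels, this extends the Wasserstein bound of [21] to non-Gaussian targets, with no loss and no condition on $d\nu/d\mu$.

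*Proof of Theorem 4.1.* (i) Take $\lambda=1$. Then $g(\beta)=\log\beta$ and $k_{t,1}(m)=m-1-\log m$, so $\Delta$ is the right-hand side of (i) for every $t$. By (3.2), $-t^{-1}\log\rho_t(\nu,\mu)\le\Delta$. The left-hand side is the Rényi divergence of order $1-t$. It increases to $H(\nu|\mu)$ as $t\downarrow0$, whether or not $\nu\ll\mu$ [11].

(ii) The first inequality follows from the classical bound $d_{\rm TV}^2\le1-\rho_{1/2}^2$. For the second, take $t=\lambda=1/2$. Then (3.2) gives $(1+\rho_{1/2})/2\ge e^{-\Delta/2}\ge1-\Delta/2$, that is, $1-\rho_{1/2}\le\Delta$. It remains to bound $k=k_{1/2,1/2}$. Here

$$
g(\beta)=4\log\frac{2\sqrt\beta}{1+\sqrt\beta}<4\log2,\qquad g'(\beta)=\frac2{\beta(1+\sqrt\beta)} .
$$

The function $g'$ is decreasing and convex, so its inverse $\beta(m)$ is decreasing and convex. For $m>0$, the supremum in (3.1) is attained at $\beta(m)$, and $k'(m)=1-\beta(m)$. Thus $k'$ is concave, $k'\le1$ and $k(1)=k'(1)=0$. For $m\ne1$ we can write

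$$
\frac{k(m)}{(m-1)^2}=\int_0^1\frac{k'(1+s(m-1))-k'(1)}{s(m-1)}\,s\,ds .
$$

By concavity of $k'$, this ratio is nonincreasing in $m$. Since $k(m)\le m+4\log2$ for all $m\ge0$, we get $k(m)\le4\log2\,(m-1)^2$. For $m\ge1$ we also have $k(m)\le m-1$. Together these bounds give (ii).

(iii) We may assume that the right-hand side is finite, so that $\mathbb E\operatorname{tr}M<\infty$. Take $\lambda=0$ and $t\le1/2$, and write $\Delta_t=\mathbb E\operatorname{tr}k_{t,0}(M)$. For $(x,y)\in\Omega\times D$ define

$$
c_t(x,y)=\eta(x)\cdot(\nabla F(x)-y)-\frac{\varphi((1-t)y+t\nabla F(x))-\varphi(y)}t .
$$

This function is continuous. By convexity of $\varphi$ it is nonnegative, and as $t\downarrow0$ it increases to

$$
c_0(x,y)=(\eta(x)-\nabla\varphi(y))\cdot(\nabla F(x)-y).
$$

In the notation of the proof of Theorem 3.1, we have

$$
Q=\exp\Big(-t\Big\{W+\sum_ig(\beta_i)-c_t(X,Y)\Big\}\Big).
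$$

Jensen's inequality, (3.6) and (3.9) give

$$
\mathbb E[\chi\,c_t(X,Y)]\le\Delta_t+\delta+\frac1t\log\frac{1+\delta}{(1-\delta)^2}.
$$

For each $T>0$, we have $\mathbb E\min\{c_t(X,Y),T\}\le\mathbb E[\chi c_t(X,Y)]+T\delta$. As $\delta\to0$, the law of $Y$ converges to $e^{-\varphi}$ in total variation, so the laws of $(X,Y)$ are tight in $\Omega\times D$. A limit point $\pi_t$ is a coupling of $\nu$ and $e^{-\varphi}$. Letting $T\to\infty$ shows that $\int c_t\,d\pi_t\le\Delta_t$.

Next we let $t\downarrow0$. We have $k_{t,0}(m)\le m-t^{-1}\log(1-t)\le m+2$. For $m>0$, the maximizer in (3.1) solves $\beta((1-t)\beta+t)=1/m$, so it tends to $m^{-1/2}$. Hence $k_{t,0}(m)\to(\sqrt m-1)^2$, and this also holds at $m=0$. By dominated convergence, $\Delta_t\to\mathbb E\|M^{1/2}-I\|^2$.

Let $\pi$ be a limit point of the couplings $\pi_t$. For $t\le s$ we have $\int c_s\,d\pi_t\le\Delta_t$. Lower semicontinuity gives $\int c_s\,d\pi\le\mathbb E\|M^{1/2}-I\|^2$, and monotone convergence gives the same bound for $c_0$. Finally, $(\nabla F)^{-1}$ pushes $e^{-\varphi}$ to $\mu$, which proves (iii). ∎

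The entropy bound cannot be improved, for any target on $\mathbb R^d$.

**Proposition 4.2** (Equality). *Let $\Omega=\mathbb R^d$. Let $(\Psi,\varphi)$ be a standardization of $\nu$ with the same $\varphi$, such that $\Psi-F$ has compact support. Then*

$$
H(\nu|\mu)=\min_{(a,b)}\ \mathbb E[\operatorname{tr}M-d-\log\det M+R],
$$

*where the minimum is taken over all Stein pairs for $X\sim\nu$.*

*Proof.* By Lemma 2.1, $a=\nabla^2\Psi(X)^{-1}$ and $b=\nabla\varphi(\nabla\Psi(X))$ form a Stein pair. For this pair, $\varphi^*(b)=b\cdot\nabla\Psi(X)-\varphi(\nabla\Psi(X))$. So (2.1) gives

$$
\log\frac qp(X)=R+b\cdot\nabla(F-\Psi)(X)-\log\det M .
$$

By (2.2), the middle term has expectation $\mathbb E\langle a,\nabla^2(F-\Psi)(X)\rangle=\mathbb E[\operatorname{tr}M-d]$. Equality therefore holds in Theorem 4.1(i). ∎

**Remark 4.2** (Klaassen's bound). Let $\Omega=\mathbb R^d$, and suppose that $\varphi$ is $C^2$ with positive definite Hessian. Take $f\in C_c^\infty$ with $\int f\,d\mu=0$, and let $\nu=(1+\varepsilon f)\mu$. By Lemma 2.1, the coefficients $a=\tau$ and $b=\eta-\tau\nabla\log(1+\varepsilon f)$ form a Stein pair, for which $M=I$. In this case (i) is an inequality of Bobkov–Ledoux type [3]. Its terms of order $\varepsilon^2$ give

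$$
\operatorname{Var}_\mu f\le\int\tau\nabla f\cdot\big(\nabla^2\varphi(\nabla F)\big)^{-1}\tau\nabla f\,d\mu .
$$

In Example 2.1, the right-hand side is $\int(f')^2(-\mathcal L_p\eta)/\eta'\,d\mu$. This is Klaassen's upper bound as stated in [10]. For the moment map, it is Fathi's weighted Poincaré inequality [13].

**Remark 4.3** (The choice of $\tau$ matters). Bound (1.3) fails for general positive definite Stein kernels of the target. For $d\ge2$, the matrix $\tau_0(x)=(|x|^2I-xx^{\mathsf T})/(d-1)$ is a Stein kernel of every rotation invariant law. Hence $\varepsilon mI+(1-\varepsilon)\tau_0$ is a Stein kernel of $\mathcal N(0,mI)$, for $0<\varepsilon<1$. Compare these kernels for a given $m$ and for $m=1$. As $\varepsilon\to0$, $\mathbb E\|M-I\|^2\to(m-1)^2$. For $m=1+d^{-1/2}$, however, the total variation distance stays bounded away from zero as $d\to\infty$. The same two laws, with $\tau=I$ and $a=mI$, show that (1.3) has the right order in every dimension.

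## 5. Applications

### 5.1 Invariant laws of diffusions

Applying Theorem 4.1 to Example 2.2 gives the following.

**Corollary 5.1** (Rough diffusion matrices). *Let $\mu=e^{-V}dx$ be a probability measure, with $V\in C^1(\mathbb R^d)$ convex. Let $a$ be a measurable field of positive semidefinite matrices. Let $\nu$ be a probability measure, with $a\in L^1_{\rm loc}(\nu)$, which solves*

$$
\sum_{i,j}\partial_i\partial_j(a_{ij}\nu)+\operatorname{div}(\nu\nabla V)=0
$$

*in the sense of distributions. Then*

$$
d_{\rm TV}(\nu,\mu)^2\le8\log2\int\|a-I\|^2d\nu,\qquad H(\nu|\mu)\le\int(\operatorname{tr}a-d-\log\det a)\,d\nu .
$$

The constants involve neither $V$ nor $d$, and no continuity or ellipticity of $a$ is required. Girsanov's theorem does not apply here, because path laws with different diffusion matrices are in general mutually singular.

### 5.2 Propagation of chaos

Since the bounds are dimension-free, they apply to particle systems. Fix a standardization of $\mu$ with $\Omega=\mathbb R^d$. Let $J(x,y)$ be a measurable symmetric matrix, and put $\tilde J(x,y)=\tau(x)^{-1/2}J(x,y)\tau(x)^{-1/2}$. Assume that

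$$
\|\tilde J(x,y)\|\le\kappa\le\tfrac18,\qquad\int J(x,y)\,\mu(dy)=0\quad\text{for all }x .
$$

For $n\ge2$, consider the system, driven by independent Brownian motions,

$$
dX^i=-\eta(X^i)\,dt+\sqrt{2a_i}\,dB^i,\qquad a_i=\tau(X^i)+\frac1{n-1}\sum_{j\ne i}J(X^i,X^j).\tag{5.1}
$$

The centring of $J$ makes $\mu$ an equilibrium of the mean field equation. The kernel $J$ may be discontinuous, as happens when volatilities depend on ranks.

**Theorem 5.2** (Stationary chaos). *Consider any stationary solution of (5.1) whose law at a fixed time is exchangeable. Let $\nu_r$ be the law of $(X^1,\dots,X^r)$. Then*

$$
H(\nu_r|\mu^{\otimes r})\le48\,\kappa^2\,\frac{r^2}{n^2},\qquad1\le r\le n .
$$

The order $(r/n)^2$ is the one that Lacker [20] showed to be sharp for interacting drifts, and the induction below is modelled on his. Interacting diffusion coefficients are treated in [18], under regularity assumptions on the interaction.

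*Proof.* Write $H_r=H(\nu_r|\mu^{\otimes r})$ and $\mathcal F_r=\sigma(X^1,\dots,X^r)$. By Itô's formula, $(X^1,\dots,X^r)$ has a Stein pair with $b=(\eta(X^i))_{i\le r}$ and with $a$ block diagonal, the blocks being $\mathbb E[a_i|\mathcal F_r]$.

Use the product standardization of $\mu^{\otimes r}$. Then $R=0$, and the eigenvalues of $M$ lie in $[7/8,9/8]$, where $m-1-\log m\le(m-1)^2$. Theorem 4.1(i) and exchangeability give

$$
H_r\le r\,\mathbb E\Big\|\frac{S_r}{n-1}+\frac{n-r}{n-1}T_r\Big\|^2\le r\kappa^2<\infty .\tag{5.2}
$$

Here $S_r=\sum_{j=2}^r\tilde J(X^1,X^j)$, $T_r=\mathbb E[\tilde J(X^1,X^{r+1})|\mathcal F_r]$ for $r<n$, and $T_n=0$.

The centring of $J$, Pinsker's inequality and the chain rule for entropy give

$$
\mathbb E\|T_r\|^2\le2\kappa^2(H_{r+1}-H_r).
$$

Now let $r\ge2$. Under $\mu^{\otimes r}$ and given $X^1$, the matrix $S_r$ is a sum of $r-1$ independent centred terms of norm at most $\kappa$. By [28, Theorem 3.5], the probability that $\|S_r\|\ge s$ is then at most $2\exp(-s^2/(2(r-1)\kappa^2))$. Thus $\exp(\|S_r\|^2/(4(r-1)\kappa^2))$ has mean at most $3$ under $\mu^{\otimes r}$. The variational formula for entropy yields, under $\nu_r$,

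$$
\mathbb E\|S_r\|^2\le4(r-1)\kappa^2(H_r+\log3).
$$

This is trivially true for $r=1$ as well.

Insert both bounds in (5.2), and use $r(r-1)/(n-1)^2\le2r^2/n^2$. With the convention $H_{n+1}=H_n$, we get

$$
H_r\le16\kappa^2\frac{r^2}{n^2}(H_r+\log3)+4\kappa^2r(H_{r+1}-H_r).
$$

Since $16\kappa^2\le1/4$, this implies, with $c=48\kappa^2/n^2$,

$$
H_r\le\frac{cr^2}2+\frac r{12}(H_{r+1}-H_r).
$$

In particular, $H_n\le cn^2$. If $r<n$ and $H_{r+1}\le c(r+1)^2$, then

$$
\Big(1+\frac r{12}\Big)H_r\le\frac{cr^2}2+\frac{cr}{12}(r^2+3r)\le\Big(1+\frac r{12}\Big)cr^2 .
$$

The claim follows by downward induction. ∎

### 5.3 Dirichlet approximation

Stein's method for the Dirichlet law is developed in [16], for smooth test functions and convex sets. The following example gives a bound in total variation.

**Example 5.1** (A subdivided population). We use the notation of Example 2.3. Consider finitely many colonies, with relative sizes $w_j>0$ summing to one. Let the allele frequencies $X^j$ in the closed simplex be a stationary solution of

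$$
dX^j=-\eta(X^j)\,dt+\sum_lm_{jl}(X^l-X^j)\,dt+\sqrt{2\tau(X^j)/w_j}\,dB^j ,
$$

where the migration rates satisfy $w_jm_{jl}=w_lm_{lj}$. The overall frequency $X=\sum_jw_jX^j$ is not a Markov process. It has the Stein pair

$$
b=\eta(X),\qquad a=\sum_jw_j\tau(X^j)=\tau(X)-\sum_jw_j(X^j-X)(X^j-X)^{\mathsf T}.
$$

To check (B2), test (2.2) with $\sum_{i=0}^d(x_i+\delta)\log(x_i+\delta)$. Set $a_{00}=\sum_{i,j\ge1}a_{ij}$, so that $a_{ii}\le X_i$ for $0\le i\le d$. We obtain

$$
\sum_{i=0}^d\alpha_i\,\mathbb E\log\frac1{X_i+\delta}\le(d+1)\Big(1+\frac\alpha e\Big).
$$

Hence each $\log X_i$ is integrable, and (B2) follows by dominated convergence as $\delta\to0$.

The matrix $I-M$ is positive semidefinite, with trace

$$
\Phi=\sum_jw_j\sum_{i=0}^d\frac{(X_i^j-X_i)^2}{X_i}.
$$

Up to normalization, $\Phi$ is a multi-allelic form of Wright's fixation index. Since $\|M-I\|\le\Phi$, Theorem 4.1(ii) gives

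$$
d_{\rm TV}\big(\mathrm{Law}(X),\mathrm{Dir}(\alpha_0,\dots,\alpha_d)\big)\le\sqrt{8\log2}\,(\mathbb E\Phi^2)^{1/2}.
$$

The constant does not depend on the number of alleles, the number of colonies or the migration graph.

For an explicit rate, take the island model $m_{jl}=mw_l$, with fixed weights and fixed $\alpha_i>4$, and let $m\to\infty$. The difference $X_i^j-X_i$ has drift $-(\alpha+m)(X_i^j-X_i)$ and a diffusion coefficient bounded uniformly in $m$. By Itô's formula, its eighth moment is $O(m^{-4})$. Testing (2.2) with a primitive of $(x_i+\delta)^{-s}$ gives

$$
(\alpha_i-s)\,\mathbb E(X_i+\delta)^{-s}\le\alpha\,\mathbb E(X_i+\delta)^{1-s},\qquad s=1,2,3,4 .
$$

So $\mathbb EX_i^{-4}=O(1)$. The Cauchy–Schwarz inequality then gives $\mathbb E\Phi^2=O(m^{-2})$, and the total variation distance is $O(1/m)$.
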